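\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exotic Stein fillings with the fewest handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the homotopy type, the intersection form and the boundary homology of any 4-dimensional 2-handlebody are realized by infinitely many exotic Stein fillings of one hyperbolic contact 3-manifold. If the handlebody has at least two 2-handles, then the fillings need no additional handles. If it has a single 2-handle, we obtain arbitrarily large finite families without additional handles. These include Mazur manifolds and knot traces of every framing.
\end{abstract}

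\maketitle

\section{Introduction}\label{sec:intro}
A contact 3-manifold can have infinitely many Stein fillings which are \emph{exotic}, that is, homeomorphic to each other and pairwise non-diffeomorphic. The first examples are due to Akhmedov--Etnyre--Mark--Smith \cite{AEMS}. One would like to know which topology such fillings can have, and how few handles they need. Akbulut--Yasui \cite{AY} found simply connected examples with $b_2=2$. Yasui \cite{Y1} obtained such examples with hyperbolic boundary. He also realized the fundamental group, the homology, the intersection form and the boundary homology of $X\#S^2\times S^2$ and of $X\#\mathbb{C}P^2\#\overline{\mathbb{C}P^2}$, for every 2-handlebody $X$. Nakamura \cite[Theorem 5.4]{Na} reached $b_2=1$ with traces of $0$-framed knots. Recently Akbulut--Akhmedov--Park--Y{\i}ld{\i}z \cite[Theorem 3.2]{AAPY} reached contractible fillings. They attach an invertible cobordism in the manner of Akbulut--Ruberman \cite{AR}, which adds handles and creates essential tori in the boundary.\smallskip

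Here we treat all 2-handlebodies, with no extra summand and no extra handles. Let $X$ be a compact oriented 4-manifold built from one 0-handle, $k$ 1-handles and $l$ 2-handles. We say that a 4-manifold $W$ is \emph{modeled on $X$} if
\begin{itemize}
\item[(i)] $W$ is homotopy equivalent to $X$, and the two have isomorphic intersection forms and isomorphic boundary homology groups;
\item[(ii)] $W$ has a smooth handle decomposition consisting of one 0-handle, $k$ 1-handles and $l$ 2-handles.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $X$ be a $2$-handlebody with at least two $2$-handles. Then there are infinitely many closed hyperbolic $3$-manifolds, each carrying a contact structure with infinitely many exotic Stein fillings modeled on $X$.
\end{theorem}

Since we may add canceling pairs of handles to $X$, we get the following.

\begin{corollary}\label{cor:main}
Each of the following conditions is satisfied by infinitely many exotic Stein fillings of some hyperbolic contact $3$-manifold.\smallskip\\
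$(1)$ They satisfy \textup{(i)} for an arbitrary given $2$-handlebody $X$.\smallskip\\
$(2)$ Their intersection form is an arbitrary given integral symmetric bilinear form of rank $r\geq 2$, and they consist of a $0$-handle and $r$ $2$-handles. This is the least possible number of handles.\smallskip\\
$(3)$ They are contractible, and consist of a $0$-handle, two $1$-handles and two $2$-handles.
\end{corollary}

If $l=0$, only $X$ itself is modeled on $X$. The best possible statement would therefore be Theorem~\ref{thm:main} for all $l\geq 1$. We fall short of this for $l=1$, where we obtain only finite families, though of any size.

\begin{theorem}\label{thm:one}
Let $X$ be a $2$-handlebody with exactly one $2$-handle, and let $p$ be a positive integer. Then some contact $3$-manifold has $p$ exotic Stein fillings modeled on $X$. In particular, the fillings can be taken to be Mazur manifolds, or knot traces with any given framing.
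\end{theorem}

Here a Mazur manifold is a contractible 2-handlebody with $k=l=1$. Exotic pairs of knot traces and of Mazur manifolds, without the requirement of a common contact boundary, were constructed in \cite{Ak}, \cite{Y2} and \cite{HMP}.

Our construction starts from Gompf's infinite order cork twist \cite{Go} associated with the figure-eight knot. Teng \cite{Te} showed that one of Gompf's corks is Stein, and it was shown in \cite[Proposition 3.1]{AAPY} that the twist can be made a contactomorphism. We introduce a second contact structure on the boundary of the cork. It is filled by a Liouville domain obtained from the cork by a torus surgery. Following the reverse engineering idea of Fintushel--Park--Stern \cite{FPS}, we deduce that the twist stays effective after attaching \emph{any} handles which are Weinstein for both contact structures. This freedom lets us cancel the handles of the cork and control the symmetries of the boundary at the same time.

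\section{Construction}\label{sec:construction}
We work with Weinstein domains. By Eliashberg's theorem (\cite{E}, \cite{CE}), each of them admits a Stein structure inducing an isotopic contact structure on the boundary. We call a framed link in a contact 3-manifold \emph{good} if it is isotopic to a Legendrian link on each component of which the contact framing exceeds the given framing. After stabilizing, we can attach Weinstein 2-handles along a good link.

Let $\widehat M$ be the torus bundle over $S^1$ with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, let $\kappa$ be its zero section, and let $\nu$ be a tubular neighborhood of $\kappa$. Then $M=\widehat M-\operatorname{int}\nu$ is the exterior of the figure-eight knot. Choose coordinates $(\theta,t)\in(\mathbb{R}/\mathbb{Z})^2$ on $\partial M$ such that $t$ is the bundle projection. The $\theta$-circle $\lambda$ is the boundary of a fiber of $M$. Put
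\begin{equation*}
V=M\times[-1,1],\qquad T=\partial M\times\{0\}\subset\partial V.
\end{equation*}
Let $g$ be a smooth function which increases from $0$ to $1$ in a small neighborhood of $0$ and is locally constant elsewhere. The \emph{twist} along $T$ is the diffeomorphism of $\partial V$ given by $(\theta,t,s)\mapsto(\theta+g(s),t,s)$ on $\partial M\times[-1,1]$ and by the identity elsewhere. The next lemma is essentially \cite[Proposition 3.1]{AAPY}. We include a short proof, using the standard construction for surface bundles (cf.\ \cite{LVW}).

\begin{lemma}\label{lem:V}
$V$ has a Weinstein structure for which the twist is isotopic, within a small neighborhood of $T$, to a contactomorphism $\phi$ supported in that neighborhood.
\end{lemma}
\begin{proof}
Let $M^+$ be $M$ with an end $[0,\infty)\times\partial M$ attached, with coordinates $(r,\theta,t)$ on the end. Choose a complex structure $j$ on the fibers of $M^+\to S^1$, a function $f$ which is strictly subharmonic on each fiber, and a lift $\tau$ of the vector field $\partial_t$, such that $j\partial_r=\partial_\theta$, $f=e^r$ and $\tau=\partial_t$ for large $r$. (Such an $f$ exists near each fiber, and we patch by a partition of unity on $S^1$.) On $M^+\times\mathbb{R}$, with last coordinate $s$, extend $j$ to an almost complex structure $J$ by $J\partial_s=\tau$. For a constant $A>0$, put $\Phi=f+As^2$ and $\eta=-d\Phi\circ J$. Then
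\begin{equation*}
d\eta=-d(df\circ J)+2A\,ds\wedge dt.
\end{equation*}
The first term is independent of $s$, tames $J$ on the fibers, and equals $e^r dr\wedge d\theta$ for large $r$. Hence $d\eta$ tames $J$ if $A$ is large. This remains true after a small compactly supported perturbation which makes $\Phi$ a Morse function. The Liouville field $\zeta$ of $\eta$ satisfies $d\Phi(\zeta)=d\eta(\zeta,J\zeta)$, so it is gradient-like for $\Phi$. Thus $\{\Phi\leq c\}$ is a Weinstein domain for large $c$. It is $V$ with rounded corners, and $T$ is the part of its boundary where $s=0$.

Near $T$ the contact form is $(c-As^2)d\theta+2As\,dt$. So the contact structure is $\ker(d\theta+\rho\,dt)$, where $\rho=2As/(c-As^2)$ is a coordinate replacing $s$. The map
\begin{equation*}
\phi(\theta,t,\rho)=\bigl(\theta+g(\rho)-\rho g'(\rho),\ t+g'(\rho),\ \rho\bigr)
\end{equation*}
preserves $d\theta+\rho\,dt$. Scaling the two terms containing $g'$ down to zero gives the required isotopy.
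\end{proof}

We orient $V$ by this structure. Next regard $S^1$ as $[-1,3]$ with its endpoints identified, and define
\begin{equation*}
V_\infty=(M\times[-1,1])\cup(\nu\times S^1)\ \subset\ \widehat M\times S^1.
\end{equation*}
We orient $V_\infty$ by $V\subset V_\infty$. Its boundary is $(M\times\{\pm1\})\cup(\partial M\times[1,3])$, which we identify with $\partial V$ by using $s\mapsto 2-s$ on the second piece. Note that $V_\infty$ contains the torus $T_\infty=\kappa\times S^1$ and a fiber torus $F$ of $\widehat M\times\{0\}$. Both have self-intersection number zero, and they meet transversely in one point.

\begin{lemma}\label{lem:Vinfty}
$V_\infty$ is a Liouville domain, compatibly with its orientation.
\end{lemma}
\begin{proof}
We use the Liouville structure on $\widehat M\times[-1,1]$ found by Geiges \cite{Ge} and Mitsumatsu \cite{Mi}. Let $e^{\pm\delta}$ be the eigenvalues of the monodromy. Then $\widehat M$ is the quotient of $\mathbb{R}^3$ by a lattice of translations in $(x,y)$ and by $(x,y,z)\mapsto(e^{-\delta}x,e^{\delta}y,z+\delta)$, and $\kappa=\{x=y=0\}$. The 1-form
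\begin{equation*}
\eta=s\,e^{z}dx+e^{-z}dy
\end{equation*}
descends to $\widehat M\times[-1,1]$. We have $d\eta\wedge d\eta=-2\,ds\wedge dx\wedge dz\wedge dy$, and the Liouville field $2s\partial_s-\partial_z$ points outward at $s=\pm1$. Replacing $s$ by $-s$ in $\eta$ if necessary, we obtain the correct orientation.

The knots $\kappa\times\{\pm1\}$ are Legendrian. Since $\eta(e^z\partial_y)=1$, the contact framing of both is given by $e^z\partial_y$. Therefore $V_\infty$ is obtained from $\widehat M\times[-1,1]$ by attaching the round 1-handle $\nu\times[1,3]$ along two oriented Legendrian knots so that their contact framings correspond. A Liouville structure extends over such a handle (\cite{Ad}, \cite{Av}), which is the union of a Weinstein 1-handle and a Weinstein 2-handle attached along the Legendrian connected sum.
\end{proof}

The figure-eight knot is a 2-bridge knot. So $M$ is obtained from a genus two handlebody by attaching one 2-handle, and there are disjoint meridians $\alpha,\beta$ of the knot in the interior of the handlebody, each of which passes once over one of its two 1-handles and misses the other. Thus $V$ has two 1-handles and one 2-handle. We place $\alpha$ and $\beta$ in $M\times\{1\}$, away from the support of $\phi$.

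Give $\alpha$ a framing so negative that it is good for the contact structures of both lemmas. Attaching a 2-handle along $\alpha$ to $V$ and to $V_\infty$, we obtain a Weinstein domain $C$ and a Liouville domain $C_\infty$ with the same boundary $\Sigma$. Let $\xi$ and $\xi_\infty$ be the respective contact structures on $\Sigma$. Then $\phi$ is a contactomorphism of $(\Sigma,\xi)$.

The manifold $C$ is one of Gompf's corks. It is contractible, since $\alpha$ normally generates $\pi_1(M)$ and $\chi(C)=1$. The handle along $\alpha$ cancels a 1-handle of $V$. Hence $C$ is obtained from $S^1\times B^3$ by attaching one 2-handle, and $\beta$ meets the belt sphere $S$ of the remaining 1-handle once. We denote the framed belt circle of this 2-handle by $\Lambda\subset\Sigma$.

Call a cobordism $H$ from $\Sigma$ to a 3-manifold $Y$ \emph{admissible} if it has a Weinstein structure with concave end $(\Sigma,\xi)$ and another one with concave end $(\Sigma,\xi_\infty)$. For such an $H$ and an integer $n$, put
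\begin{equation*}
W_n=C\cup_{\phi^n}H,
\end{equation*}
where $\partial C$ is glued to $\Sigma\subset\partial H$ by $\phi^n$. Since $\phi$ preserves $\xi$, and since it extends to a homeomorphism of the contractible manifold $C$ by Freedman's theorem \cite{Fr}, we have the following.

\begin{lemma}\label{lem:homeo}
For any admissible $H$, the manifolds $W_n$ are Stein fillings of the same contact structure on $Y$, and they are homeomorphic to each other rel boundary.
\end{lemma}

We now choose $H$ according to the given 2-handlebody $X$. Let $B\subset\Sigma$ be a small ball which meets $\beta$ in a trivial arc and is disjoint from $S$, from $\Lambda$ and from the support of $\phi$. Draw a Kirby diagram of $X$ in $B$, split from this arc, with $k$ dotted circles and with attaching circles $\gamma_1,\dots,\gamma_l$. Let $P$ be $C$ together with the $k$ 1-handles. Since $C$ is contractible, linking numbers and framing coefficients are defined in $\Sigma$, and the following holds as for ordinary Kirby diagrams.
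\begin{itemize}
\item[$(*)$] If we attach 2-handles to $P$, the homotopy type of the result is determined by the classes of the attaching circles in the free group $\pi_1(P)$. Its intersection form and boundary homology are determined by the linking matrix of the diagram.
\end{itemize}
Whenever we take a connected sum or change a crossing below, we keep the framing coefficient. The following lemma provides the hyperbolic boundaries.

\begin{lemma}\label{lem:hyperbolic}
Let $\gamma$ be a framed knot in a closed connected oriented $3$-manifold $N$, equipped with two positive contact structures. There are framed knots $\gamma^{(m)}$, obtained from $\gamma$ by isotopies and crossing changes, such that for all large $m$ the knot $\gamma^{(m)}$ is good for both contact structures and surgery on it is hyperbolic. Infinitely many $3$-manifolds arise from these surgeries.
\end{lemma}
\begin{proof}
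A compact orientable 3-manifold with non-empty boundary is called excellent if it is irreducible, boundary irreducible, atoroidal, anannular, and not a ball. We use two results of Myers \cite[Theorem 1.1 and Lemma 2.1]{My}. First, a non-empty proper 1-manifold in a compact connected orientable 3-manifold, meeting each boundary sphere in at least two points, is homotopic rel endpoints to one with excellent exterior. Second, suppose that cutting a 3-manifold along a connected two-sided proper surface of negative Euler characteristic gives an excellent manifold, in which the two copies of the surface and the rest of the boundary are incompressible. Then the original manifold is excellent.

Isotope $\gamma$ so that it meets a ball $D^2\times[0,1]$ in two vertical arcs, both oriented upward, and put $O=\partial D^2\times\{1/2\}$. By the first result, after crossing changes and isotopies outside the ball, the other two arcs of $\gamma$ have excellent exterior in the complement of the ball. This exterior is obtained from that of $\gamma\cup O$ by cutting along a twice punctured disk. Its boundary is an incompressible genus two surface, consisting of the two copies of the punctured disk and three essential annuli. By the second result and Thurston's hyperbolization theorem \cite{Th}, the link $\gamma\cup O$ is hyperbolic.

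Let $\gamma^{(m)}$ be obtained by inserting $m$ positive full twists in the two vertical arcs. This takes $m$ crossing changes. Surgery on $\gamma^{(m)}$ is the same as surgery on $\gamma\cup O$, where the framing of $\gamma$ is lowered by $4m$ and $O$ has coefficient $-1/m$. By the hyperbolic Dehn surgery theorem \cite{Th}, the results are hyperbolic for large $m$, and their volumes converge to that of the link exterior from below. So infinitely many of them are distinct.

For either contact structure, isotope the ball into a Darboux chart so that the two arcs are parallel Legendrian strands of a front, and make the rest of $\gamma$ Legendrian. The twists add $2m$ positive crossings and no cusps to the front. They thus raise the contact framing by $2m$ relative to the given framing, and $\gamma^{(m)}$ is good for large $m$.
\end{proof}

\begin{proposition}\label{prop:H}
If $l\geq2$, there is an admissible $H$ such that $Y$ is hyperbolic and every $W_n$ is modeled on $X$. Infinitely many $3$-manifolds $Y$ arise in this way.
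\end{proposition}
\begin{proof}
Replace $\gamma_1$ by its connected sum with $\beta$, formed inside $B$. Then tie a small positive $(2,2q+1)$ torus knot into each $\gamma_i$ with $i\neq2$. The second operation raises the contact framing of a Legendrian representative by $2q$. So for large $q$, the link $\bigcup_{i\neq2}\gamma_i$ is good for the two contact structures on $\partial P$ coming from $\xi$ and $\xi_\infty$. Attach 2-handles along it, and let $N$ be the new boundary, which again carries two contact structures. Apply Lemma~\ref{lem:hyperbolic} to $\gamma_2\subset N$, and attach the last 2-handle along $\gamma_2^{(m)}$ for a large $m$. The $k$ 1-handles and these $l$ 2-handles form an admissible cobordism $H$ with $Y$ hyperbolic, and infinitely many $Y$ arise as $m$ varies.

As $\beta$ is null-homotopic in $C$, the connected sums change none of the data in $(*)$. An isotopy of $\gamma_2$ in $N$ does not change the 4-manifold. A crossing change of $\gamma_2$ can be made in a ball disjoint from the other handles, and then it does not change the data in $(*)$. Therefore $W_0$ satisfies (i), and so does each $W_n$ by Lemma~\ref{lem:homeo}.

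The manifold $W_n$ is obtained from $C$ by attaching handles along the image of the diagram under $\phi^{-n}$. The dotted circles and the new $\gamma_1$ lie outside the support of $\phi$. So for every $n$, the first attaching circle meets $S$ exactly once, and its handle cancels the 1-handle of $C$. There remain $k$ 1-handles and $l$ 2-handles, one of which is the 2-handle of $C$. This proves (ii).
\end{proof}

\section{Detecting smooth structures}\label{sec:detect}
We distinguish the manifolds $W_n$ by viewing them as torus surgeries on the Liouville domain $C_\infty\cup H$.

Let $\nu'\subset\operatorname{int}\nu$ be a smaller tubular neighborhood of $\kappa$, and let $C^\circ$ be the exterior $C_\infty-\operatorname{int}(\nu'\times S^1)$ of $T_\infty$. Its boundary consists of $\Sigma$ and a 3-torus $\partial M\times S^1$. For a primitive class $\omega\in H_1(\partial M\times S^1)$, let $C^\circ(\omega)$ be the result of gluing in $T^2\times D^2$ so that $\partial D^2$ represents $\omega$. Then $C^\circ(\lambda)=C_\infty$. Let $\sigma$ be the class of the $S^1$ factor.

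\begin{lemma}\label{lem:surgery}
For a suitable orientation of $\sigma$ and every integer $n$, there is a diffeomorphism $C\to C^\circ(\sigma+n\lambda)$ which restricts to $\phi^n$ on $\Sigma$.
\end{lemma}
\begin{proof}
Write $\nu-\operatorname{int}\nu'=\partial M\times[0,1]$. Then $C^\circ$ is the union of $C$ and $\partial M\times([0,1]\times S^1)$. Filling along $\sigma$ completes the annulus $[0,1]\times S^1$ to a disk $D$. So $C^\circ(\sigma)$ is $C$ with $\partial M\times D$ attached along $\partial M\times[-1,1]$, where $[-1,1]$ is an arc of $\partial D$. This only adds a collar, which proves the case $n=0$.

Now consider the diffeomorphism of $C^\circ$ which is supported near $\partial M\times[0,1]\times\{2\}$ and adds $g(2-s)$ to the coordinate $\theta$ there. On $\Sigma$ it is the twist along $T$. On the 3-torus it fixes $\lambda$ and sends $\sigma$ to $\sigma+\lambda$, if $\sigma$ is suitably oriented. Its $n$-th power extends to a diffeomorphism $C^\circ(\sigma)\to C^\circ(\sigma+n\lambda)$, which we may isotope to equal $\phi^n$ on $\Sigma$.
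\end{proof}

We recall the formula of Morgan--Mrowka--Szab\'o \cite{MMS}. Let $Z^\circ$ be a compact oriented 4-manifold with boundary $T^3$ and $b_2^+\geq2$. Let $\mathfrak t$ be a spin$^c$ structure on $Z^\circ$ with $c_1(\mathfrak t)|_{T^3}=0$. For a filling $Z^\circ(\omega)$, consider the extensions of $\mathfrak t$ whose first Chern class vanishes on $T^2\times D^2$. They exist, and they differ by multiples of the Poincar\'e dual of the core torus. The formal dimension of their Seiberg--Witten moduli spaces depends only on $\mathfrak t$. Assume that it is zero, and let $SW(\omega,\mathfrak t)$ be the sum of the invariants of these extensions. The formula says that, with suitable homology orientations, $SW(\omega,\mathfrak t)$ is a linear function of $\omega$.

\begin{proposition}\label{prop:relative}
Let $H$ be admissible. Then no three of the manifolds $W_n$ are diffeomorphic to each other rel boundary.
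\end{proposition}
\begin{proof}
Embed the Liouville domain $C_\infty\cup H$ in a closed symplectic 4-manifold $Z_\infty=C_\infty\cup H\cup Q$ with $b_2^+(Q)\geq2$. For example, attach Weinstein 2-handles with framing $2$ along two $(2,5)$ torus knots in disjoint Darboux balls, and then add a simply connected symplectic cap \cite{EMM}. Put $Z^\circ=C^\circ\cup H\cup Q$ and $Z_n=W_n\cup Q$. Then $Z_\infty=Z^\circ(\lambda)$, and $Z_n=Z^\circ(\sigma+n\lambda)$ by Lemma~\ref{lem:surgery}.

The core torus in $Z_n$ lies in a copy of the contractible manifold $C$, so it is null-homologous. Hence restriction is a bijection from the spin$^c$ structures on $Z_n$ to those on $Z^\circ$ with $c_1|_{T^3}=0$, and the sum defining $SW(\sigma+n\lambda,\mathfrak t)$ has just one term. Let $I(Z_n)$ be the sum of the squares of the Seiberg--Witten invariants of $Z_n$, taken over all spin$^c$ structures of formal dimension zero. This is an invariant of the oriented diffeomorphism type, and the above formula gives
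\begin{equation}\label{eq:I}
I(Z_n)=\sum_{\mathfrak t}\bigl(SW(\sigma,\mathfrak t)+n\,SW(\lambda,\mathfrak t)\bigr)^2.
\end{equation}
Only finitely many $\mathfrak t$ have $SW(\sigma,\mathfrak t)\neq0$ or $SW(\lambda,\mathfrak t)\neq0$.

Let $\mathfrak s$ be the canonical spin$^c$ structure of $Z_\infty$. Its invariant is $\pm1$ by Taubes' theorem \cite{Ta}. The tori $T_\infty$ and $F$ have square zero and are homologically essential, since they meet once. By the adjunction inequality (cf.\ \cite{GS}), every basic class of $Z_\infty$ vanishes on both of them. In particular $c_1(\mathfrak s)$ does, so $\mathfrak t_0=\mathfrak s|_{Z^\circ}$ occurs in \eqref{eq:I}. The first Chern class of $\mathfrak s+i\,PD[T_\infty]$ takes the value $\pm2i$ on $F$, so its invariant is zero for $i\neq0$. We conclude that $SW(\lambda,\mathfrak t_0)=\pm1$.

Therefore \eqref{eq:I} is a polynomial in $n$ of degree exactly two, and it takes no value three times. A diffeomorphism $W_n\to W_{n'}$ rel boundary extends by the identity over $Q$, and so it implies $I(Z_n)=I(Z_{n'})$. The claim follows.
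\end{proof}

Together with Lemma~\ref{lem:homeo} and Proposition~\ref{prop:H}, the next corollary proves Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:absolute}
If $H$ is admissible and $Y$ is hyperbolic, then each diffeomorphism type occurs only finitely many times among the manifolds $W_n$, even if we disregard orientations.
\end{corollary}
\begin{proof}
Every diffeomorphism of $Y$ is isotopic to an isometry \cite{GMT}, so the group $G$ of isotopy classes of diffeomorphisms of $Y$ is finite. Suppose that more than $2|G|$ of the manifolds $W_n$ admit diffeomorphisms to a fixed one. Three of these diffeomorphisms restrict to the same element of $G$. The corresponding three manifolds are then diffeomorphic rel boundary, contradicting Proposition~\ref{prop:relative}.
\end{proof}

\section{Fillings with a single 2-handle}\label{sec:one}
In this section we prove Theorem~\ref{thm:one}. We keep the notation of Section~\ref{sec:construction}, assume $l=1$, and put $\gamma=\gamma_1\#\beta\subset\partial P$. Now one attaching circle must both cancel the 1-handle of $C$ and control the symmetries of the boundary. We achieve this for $1\leq n\leq 2p$ by the following theorem, which Kawauchi also used to construct many knots with a common surgery \cite{K2}.

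\begin{theorem}[Kawauchi {\cite[Theorem 1.1]{K1}}]\label{thm:Kawauchi}
For any ordered link $L$ in $S^3$, there is a hyperbolic ordered link $L^*$ with the same number of components such that each proper sublink of $L^*$ is isotopic, as an ordered link, to the corresponding sublink of $L$.
\end{theorem}

For $1\leq n\leq2p$, let $\Lambda_n\subset\Sigma$ be the framed knot $\phi^n(\Lambda)$. We perturb these knots slightly to make them disjoint. In $C\cup_{\phi^n}H$, the knot $\Lambda_n$ is the belt circle of the 2-handle of $C$. So surgery on $\Lambda_n\subset\partial P$ gives the boundary $N_n\cong\#_{k+1}S^1\times S^2$ of the union of the 0-handle and the 1-handles. Since $\phi$ fixes $\gamma$, this knot meets the belt sphere of one of these 1-handles exactly once in $N_n$.

Choose an integral surgery presentation $L_0\subset S^3$ of $\Sigma$ in which each $\Lambda_n$ is a $0$-framed meridian of a component $u_n$. To get one, present the result of surgery on all the $\Lambda_n$, and add the dual knots $u_n$. We may assume that $B$ and $\beta$ lie in the exterior of $L_0$. Adding the dotted circles with framing $0$, we get a presentation $L_1$ of $\partial P$.

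Put $d(u_n)=n+1$, and put $d(w)=1$ for the other components $w$ of $L_1$. Let $m$ be a positive integer. To each component $w$ of $L_1$, add $d(w)$ small meridians with coefficient $1/m$, and raise the coefficient of $w$ by $d(w)m$. By Rolfsen twists, the resulting link $L_2$ still presents $\partial P$. As an unframed link it does not depend on $m$.

Apply Theorem~\ref{thm:Kawauchi} to $L=L_2\cup\gamma$. After an isotopy, we can write $L^*=L_2\cup\gamma^*$. The surgery on $L_2$ turns $\gamma^*$ into a knot $\gamma^{(m)}$ in $\partial P$. From now on, we place $\Lambda_n$ as a meridian on the boundary of a thin tubular neighborhood of $u_n$, which is disjoint from the other components of $L^*$. Its framing is the one given by this torus.

\begin{lemma}\label{lem:knot}
$(1)$ For each $1\leq n\leq 2p$, the pairs $(N_n,\gamma^{(m)})$ and $(N_n,\gamma)$ are diffeomorphic.\smallskip\\
$(2)$ The classes of $\gamma^{(m)}$ and $\gamma_1$ in $\pi_1(P)$ differ by an automorphism of this group.\smallskip\\
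$(3)$ For large $m$, the exterior $E$ of $\gamma^{(m)}$ in $\partial P$ is hyperbolic, and every diffeomorphism of $E$ preserves each framed knot $\Lambda_n$ up to isotopy.
\end{lemma}
\begin{proof}
$(1)$ Surgery on the $0$-framed meridian $\Lambda_n$ erases $u_n$ from the diagram. The two pairs are thus described by $L^*-u_n$ and $L-u_n$ with the same coefficients, and these links are isotopic.

$(2)$ The map $\pi_1(\partial P)=\pi_1(\Sigma)*\pi_1(P)\to\pi_1(P)$ kills the first factor. So the class of a knot in $\pi_1(P)$ can be read off after erasing $L_0$ and its added meridians, which are split from the rest of $L_2$. What remains of $L^*$ is isotopic to what remains of $L$. The classes of $\gamma^{(m)}$ and $\gamma$ therefore differ by an automorphism, and $\gamma$ is homotopic to $\gamma_1$ in $P$.

$(3)$ The manifold $E$ is a Dehn filling of the exterior $E^*$ of $L^*$. On the torus around a component $w$ of $L_2$, the filling slope is $a_w+mb_w$, where the homology classes $a_w$ and $b_w\neq0$ are independent of $m$. Here $b_w$ is $d(w)$ times the meridian if $w$ belongs to $L_1$, and it is the longitude otherwise. By the hyperbolic Dehn surgery theorem, for large $m$ the manifold $E$ is hyperbolic, and the cores of the filling tori are isotopic to closed geodesics which are shorter than all the other primitive closed geodesics.

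By Mostow rigidity and Waldhausen's theorem \cite{Wa}, a diffeomorphism of $E$ is isotopic to an isometry. This isometry permutes the short geodesics, and so it induces a mapping class $h$ of $E^*$ which permutes the filling slopes. The mapping class group of $E^*$ is finite. By taking $m$ large, we exclude those mapping classes which permute the filling slopes for only finitely many values of $m$. Thus if $h$ sends the torus around $w$ to the torus around $w'$, then
\begin{equation*}
h_*(a_w+m'b_w)=\pm(a_{w'}+m'b_{w'})
\end{equation*}
for infinitely many integers $m'$, and hence $h_*(b_w)=\pm b_{w'}$. The class $b_{u_n}$ has divisibility $n+1$, and no other $b_w$ has this divisibility. So $h$ preserves the torus around $u_n$ and its meridian slope. It therefore preserves the framed knot $\Lambda_n$ up to isotopy.
\end{proof}

Fix a large $m$. Tie a small positive $(2,2q+1)$ torus knot $K$ into $\gamma^{(m)}$, and give $\gamma^{(m)}\#K$ the framing coefficient of $\gamma_1$. For large $q$, this knot is good for both contact structures on $\partial P$. So the $k$ 1-handles and a 2-handle along $\gamma^{(m)}\#K$ form an admissible cobordism $H$. Together with Lemma~\ref{lem:homeo}, the following proves Theorem~\ref{thm:one}.

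\begin{proposition}\label{prop:one}
For this $H$, the manifolds $W_1,\dots,W_{2p}$ are modeled on $X$, and at least $p$ of them are pairwise non-diffeomorphic.
\end{proposition}
\begin{proof}
Condition (i) follows from $(*)$, Lemma~\ref{lem:knot}.(2) and Lemma~\ref{lem:homeo}. Indeed, an automorphism of $\pi_1(P)$ changes the vector of linking numbers with the dotted circles only by an element of $GL(k,\mathbb{Z})$.

Let $1\leq n\leq2p$. Recall that every diffeomorphism of the boundary of a 4-dimensional 1-handlebody extends over the 1-handlebody \cite{LP}. By Lemma~\ref{lem:knot}.(1), the 2-handle along $\gamma^{(m)}\#K$ therefore cancels one of the $k+1$ 1-handles of $W_n$. Thus $W_n$ is obtained from $\natural_kS^1\times B^3$ by attaching a single 2-handle, whose framed belt circle is $\Lambda_n\subset Y$. This proves (ii).

Being an integral surgery on a connected sum, $Y$ is the union of $E$ and the exterior of $K$ along their boundaries. One piece is hyperbolic and the other is Seifert fibered, so this is the JSJ decomposition of $Y$. Hence any diffeomorphism of $Y$ is isotopic to one preserving $E$. By Lemma~\ref{lem:knot}.(3), we may assume that it preserves the framed knot $\Lambda_n$. It then extends over the 2-handle of $W_n$, and over the rest of $W_n$ by \cite{LP}.

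Consequently, if two of $W_1,\dots,W_{2p}$ are diffeomorphic, then they are diffeomorphic rel boundary. By Proposition~\ref{prop:relative}, each diffeomorphism type occurs at most twice among them.
\end{proof}

\begin{remark}
$(1)$ Proposition~\ref{prop:relative} puts no condition on the attaching link except on its framings. For example, let $H$ consist of one 2-handle attached along any hyperbolic knot in $\Sigma$. If the framing is sufficiently negative, then Corollary~\ref{cor:absolute} gives infinitely many exotic Stein fillings of $Y$.\medskip\\
$(2)$ The knot $\gamma^{(m)}$ of this section depends on $p$, and hence so does $Y$. We do not know whether a single contact 3-manifold has infinitely many exotic Stein fillings which are Mazur manifolds, or knot traces with non-zero framing. For framing zero, such families exist by \cite{Na}.\medskip\\
$(3)$ The cancellations giving (ii) are performed smoothly. We do not claim that the resulting handle decompositions are induced by the Stein structures.
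\end{remark}

\end{document}
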